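\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}

\newcommand{\prt}{\mathbf{x}}
\newcommand{\simplex}{\Delta^{m-1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Cutting a Cake for Two Groups: Too Many Cuts, Too Few Answers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Players who are to share a cake in two groups of prescribed sizes can always do so without envy, using a single cut.
Segal-Halevi and Suksompong proved that a finite protocol can find such a cut if and only if one group consists of a single player.
We give a short proof of this theorem that replaces their adversary argument by counting: on a simple family of instances, a protocol can receive only countably many sequences of answers, yet it needs uncountably many different cuts.
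We also give a short proof of their existence theorem for chores.
\end{abstract}

\section{Introduction.}

An astronomy teacher has the use of a telescope for one night.
The dome holds only six of her twelve students, so she must form an early group and a late group of six each, and announce the time at which the second replaces the first.
Some students hope to see Saturn, others are waiting for a comet, and not all of them think that more time in the cold is better.
Can she arrange matters so that the outcome is \emph{envy-free}, with no student wishing to be in the other group?

Such an arrangement exists under very weak assumptions.
For groups of one, this is the theorem of Stromquist~\cite{Stromquist80} and Woodall~\cite{Woodall80} (see also Su~\cite{Su99}); for arbitrary group sizes, see Azrieli and Shmaya~\cite{AzrieliSh14} and Segal-Halevi and Suksompong~\cite{SegalhaleviSu21}.
Finding it is another matter.
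The main theorem of a later article by Segal-Halevi and Suksompong~\cite{SegalhaleviSu23} says that finitely many questions suffice exactly when one of the two groups is a singleton, so the teacher is out of luck.
The same article proves that envy-free assignments also exist when the resource is a \emph{chore}.

We reprove both results at full strength.
\begin{itemize}
\item The hard half of the main theorem is the impossibility.
Its proof in~\cite{SegalhaleviSu23}, which is the only one we know of, builds an adversary that maintains a collection of intervals, updates them and the preferences after each query, and completes the preferences at the end.
We write down the instances in advance, in one line, and use the uncountability of $(0,1)$.
This proof is our main contribution.
\item For chores, the proof in~\cite{SegalhaleviSu23} is a reduction to the existence theorem for cakes.
We instead shorten an argument of Azrieli and Shmaya~\cite{AzrieliSh14}, so that it needs only the KKM lemma and Hall's theorem.
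\end{itemize}

\section{Model.}

We use the model of~\cite{SegalhaleviSu23}, and write $[t]$ for $\{1,\dots,t\}$.
There are $n$ players, a cake $[0,1]$, and positive integers $k_1,\dots,k_m$ with sum $n$.
A \emph{partition} into $m$ intervals is identified with the vector $\prt=(x_1,\dots,x_m)$ of their lengths from left to right, which is a point of the standard simplex $\simplex$.
At every partition, each player \emph{prefers} at least one piece.
Two assumptions are made:
\begin{enumerate}
\item \emph{Hungry players.} A preferred piece has positive length.
\item \emph{Closed preference sets.} For every player and every $j\in[m]$, the partitions at which the player prefers piece $j$ form a closed set.
\end{enumerate}
An \emph{envy-free assignment} consists of a partition and a division of the players into $m$ groups, where group $j$ has $k_j$ members, all of whom prefer piece~$j$.

\section{Protocols.}

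Throughout this section $m=2$, so a partition is just a cut point in $[0,1]$.
Let $L_i$ and $R_i$ be the sets of cut points at which player $i$ prefers the left piece and the right piece, respectively.
The assumptions say precisely that
\begin{equation}
\label{eq:valid}
L_i \text{ and } R_i \text{ are closed},\qquad L_i\cup R_i=[0,1],\qquad 0\notin L_i,\qquad 1\notin R_i.
\end{equation}
The elements of $L_i\cap R_i$ are the \emph{indifference points} of player $i$, and a list of such pairs $(L_i,R_i)$, one per player, is a \emph{profile}.
As in~\cite{SegalhaleviSu23}, a \emph{query} names a player $i$ and a point $x\in[0,1]$, and has one of three types:
\begin{itemize}
\item \emph{Next-indifference-point} returns the least element of $L_i\cap R_i\cap[x,1]$, or ``none'' if this set is empty.
\item \emph{Previous-indifference-point} returns the greatest element of $L_i\cap R_i\cap[0,x]$, or ``none'' if this set is empty.
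\item \emph{Evaluate} returns ``left,'' ``right,'' or ``both,'' according to what $i$ prefers at~$x$.
\end{itemize}
A \emph{protocol} is any rule that, given the answers so far, either selects the next query or stops and outputs an assignment.
The rule need not be computable, and it may query or cut at arbitrary real numbers.
It is \emph{finite} if it stops on every profile; the number of queries may depend on the profile.

We begin with the easy half of the characterization.
Its proof is the one in~\cite{SegalhaleviSu23}, and we include it for completeness.

\begin{theorem}[\cite{SegalhaleviSu23}]
\label{thm:pos}
If $\min\{k_1,k_2\}=1$, then some finite protocol finds an envy-free assignment for all hungry players with closed preference sets.
\end{theorem}

\begin{proof}
Suppose that $k_1=1$.
By~\eqref{eq:valid}, the point $y_i:=\min L_i$ exists and is positive.
The closed set $R_i$ contains $[0,y_i)$, and hence $[0,y_i]$.
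So $y_i$ is the least indifference point of $i$, and a Next-indifference-point query at $0$ returns it.
Cut at the smallest $y_i$, give the left piece to a player who named it, and give the right piece to everyone else.
The case $k_2=1$ is the mirror image, with Previous-indifference-point queries at $1$.
\end{proof}

For the other half, imagine that all players switch from the right piece to the left piece at the same secret point $c$.
The cut must then be made at $c$, but one query gives $c$ away.
To hide it, we give each player additional indifference points that are rational and approach $c$ from both sides, so that a search for an indifference point always stops short of $c$.
No two players share one of these decoys, so a decoy is of no use to a group of two or more.

\begin{theorem}[\cite{SegalhaleviSu23}]
\label{thm:neg}
If $\min\{k_1,k_2\}\ge2$, then no finite protocol finds an envy-free assignment for all hungry players with closed preference sets.
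\end{theorem}

\begin{proof}
For each $c\in(0,1)$, fix two sequences of rational numbers converging to $c$, with
\[
0<a_1<a_2<\dots<c<\dots<b_2<b_1<1.
\]
Define a profile $P_c$ (see Figure~\ref{fig:profile}) by
\[
D_i:=\{a_t,b_t \mid t\equiv i \!\!\pmod n\},\qquad L_i:=[c,1]\cup D_i,\qquad R_i:=[0,c]\cup D_i.
\]
Since $c$ is the only accumulation point of $D_i$, this profile satisfies~\eqref{eq:valid}.

\underline{The cut must be at $c$}.
The sets $D_i$ are disjoint.
So at a point below $c$ at most one player prefers the left piece, and at a point above $c$ at most one player prefers the right piece.
But each piece needs at least two players.

\underline{The answers come from a countable alphabet}.
The indifference points of $i$ are $D_i\cup\{c\}$, and $D_i$ has a point strictly between $c$ and any $x\ne c$.
Hence a query at $x$ can return $c$ only if $x=c$.
Every answer can therefore be recorded as a letter of the countable alphabet
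\[
A:=\mathbb{Q}\cup\{\text{here},\text{none},\text{left},\text{right},\text{both}\},
\]
where ``here'' is used when the point returned is the point queried.

Now suppose that a finite protocol succeeds on every $P_c$, and let $w(c)$ be the finite word over $A$ that records its answers on $P_c$.
The word alone lets us replay the run: a query and its letter determine the answer, and the answers so far determine the protocol's next step.
Thus $w(c)$ determines the final cut, which is $c$.
So $w$ is an injection from $(0,1)$ into the countable set of finite words over $A$, a contradiction.
\end{proof}

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[scale=0.95]
\draw (0,0) -- (12,0);
\foreach \xx/\lab in {0/0, 6/c, 12/1}{
  \draw (\xx,-0.1) -- (\xx,0.1);
  \node at (\xx,-0.35) {\small $\lab$};
}
\foreach \xx/\idx/\who in {1/1/1, 2.4/2/2, 3.5/3/3, 4.3/4/4, 4.9/5/1}{
  \fill (\xx,0) circle (2pt);
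  \fill (12-\xx,0) circle (2pt);
  \node at (\xx,-0.35) {\small $a_{\idx}$};
  \node at (12-\xx,-0.35) {\small $b_{\idx}$};
  \node at (\xx,0.35) {\small $\who$};
  \node at (12-\xx,0.35) {\small $\who$};
}
\node at (5.5,0.35) {\small $\cdots$};
\node at (6.5,0.35) {\small $\cdots$};
\node at (3,1) {\small everyone prefers the right piece};
\node at (9,1) {\small everyone prefers the left piece};
\end{tikzpicture}
\caption{The profile $P_c$ for four players. At each dot, the player named above it prefers the other piece as well.}
\label{fig:profile}
\end{figure}

Theorems~\ref{thm:pos} and~\ref{thm:neg} together are the characterization, and its proof is now complete.

Two earlier ideas lie behind the proof of Theorem~\ref{thm:neg}.
Letting one player supply the indifference points while the other $n-1$ remain unanimous is also what the adversary of~\cite{SegalhaleviSu23} does.
Counting the possible outputs of a protocol is a familiar device.
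In cake cutting, Br\^anzei and Nisan~\cite[Lemma~1]{BranzeiNi17} use it for protocols with boundedly many queries, each having finitely many possible answers, and they also encode real answers by discrete ones when simulating protocols.
What we add is the family $P_c$, on which countably many letters describe the answers to all queries, although the solutions fill an interval.

We close this section with three remarks, none of which is needed for the proofs above.

\medskip\noindent\emph{Additive utilities.}
It is noted in~\cite{SegalhaleviSu23} that the impossibility persists for preferences induced by additive, non-monotone utilities.
Our proof gives this too.
Put $\eta:=\min\{a_1,1-b_1\}$ and
\[
U_i(x):=\frac12+\frac{\sgn(x-c)}{2}\cdot\min\left\{1,\frac{\dist(x,D_i\cup\{c\})}{\eta}\right\}.
\]
This is a Lipschitz function from $[0,1]$ to $[0,1]$, with $U_i(0)=0$ and $U_i(1)=1$.
Let $i$ value $[x,y]$ at $U_i(y)-U_i(x)$.
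Then the left piece is weakly better where $U_i\ge1/2$, which is the set $L_i$, and the right piece is weakly better where $U_i\le1/2$, which is $R_i$.

\medskip\noindent\emph{Randomization.}
Suppose that $\min\{k_1,k_2\}\ge2$ and the protocol may (measurably) use random choices.
For each finite word $w$ over $A$, let $Y_w$ be the random cut that it outputs when given the answers $w$, left undefined if it does not stop at the end of $w$.
Success on $P_c$ requires that $Y_w=c$ for some $w$.
There are countably many words, and each $Y_w$ takes only countably many values with positive probability.
Hence, for all but countably many $c$, the probability of success on $P_c$ is zero.

\medskip\noindent\emph{Infinitely many indifference points are needed.}
If every player has only finitely many, then an envy-free assignment can be found in finite time, whatever the group sizes.
Indeed, let $y>0$ be the least point at which at least $k_1$ players prefer the left piece.
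At every earlier point, and by closedness at $y$, at least $k_2+1$ players prefer the right piece.
So some player is indifferent at $y$, and the indifferent players can be distributed to make an envy-free assignment with cut $y$.
Now run through all pairs of a player and a rational point, make a Next-indifference-point query, and test any point returned with $n$ Evaluate queries.
A rational just below $y$ will eventually produce $y$, unless another solution is found first.

\section{Chore Division.}

Suppose that the students must instead guard the telescope overnight, with $k_j$ of them on the $j$th of $m$ shifts.
The first assumption is then replaced by the following:
\begin{enumerate}
\item[$1^*$.] \emph{Lazy players.} When some piece is empty, only empty pieces are preferred.
\end{enumerate}

\begin{theorem}[\cite{AzrieliSh14,SegalhaleviSu23}]
\label{thm:chores}
For any positive integers $k_1,\dots,k_m$ with sum $n$, and any $n$ lazy players with closed preference sets, there is an envy-free assignment.
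\end{theorem}

In the language of rent division, this theorem is contained in the work of Azrieli and Shmaya~\cite[Theorem~1 and Section~4.1]{AzrieliSh14}; see also Segal-Halevi~\cite{Segalhalevi22}.
The sets $K_T$ below, the double counting, and the use of Hall's theorem are due to Azrieli and Shmaya, who apply Shapley's K-K-M-S theorem on balanced collections of sets.
We bypass that theorem by working with the distances to the sets $K_T$.
Turning a cover into continuous functions in this way is a standard technique; compare~\cite{Stromquist80,Zhou94}.

For $T\subseteq[m]$, write $k(T):=\sum_{j\in T}k_j$.
We use two classical facts.
\begin{itemize}
\item \emph{The KKM lemma}~\cite{KnasterKuMa29}.
If $C_1,\dots,C_m$ are closed subsets of $\simplex$, and every $\prt\in\simplex$ lies in some $C_j$ with $x_j>0$, then the sets $C_j$ have a common point.
\item \emph{Hall's theorem}~\cite{Hall35}, applied to $k_j$ copies of each piece $j$.
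If a partition is such that, for every $T\subseteq[m]$, at least $k(T)$ players prefer some piece in $T$, then it is the partition of an envy-free assignment.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:chores}]
We may assume that $m\ge2$.
For nonempty $T\subseteq[m]$, let $K_T$ be the set of partitions at which at least $k(T)$ players prefer some piece in $T$.
By Hall's theorem, it suffices to find a point common to all the $K_T$.

Each $K_T$ is closed, being a finite union of finite intersections of preference sets.
If $j\in T$ is the only empty piece of a partition, then all players prefer it, so the partition lies in $K_T$.
Such partitions are dense in the facet $\{x_j=0\}$, so $K_T$ contains this facet.
Consequently, the continuous nonnegative function
\[
v_j(\prt):=\sum_{T\ni j}\dist(\prt,K_T)
\]
vanishes whenever $x_j=0$.

Let $C_j$ be the closed set on which $v_j=\max_\ell v_\ell$.
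Every $\prt$ lies in some $C_j$ with $x_j>0$: take a maximizing $j$ if the maximum is positive, and any nonempty piece otherwise.
The KKM lemma thus gives a partition $\prt$ with $v_1(\prt)=\dots=v_m(\prt)$.

Let each player pick one preferred piece at $\prt$.
Suppose that $d_j$ players pick piece $j$, and put $d(T):=\sum_{j\in T}d_j$.
Since $\sum_j d_j=n=\sum_j k_j$, we have
\[
0=\sum_{j=1}^m v_j(\prt)\,(k_j-d_j)=\sum_{T\ne\emptyset}\dist(\prt,K_T)\,\bigl(k(T)-d(T)\bigr).
\]
The term for $T$ is zero if $\prt\in K_T$.
If $\prt\notin K_T$, then both of its factors are positive.
Hence $\prt$ lies in every $K_T$.
\end{proof}

As a last comment, the counting in Theorem~\ref{thm:neg} applies to any search problem with uncountably many instances whose solution sets are disjoint and whose answers can be recorded in one countable alphabet.
It would be interesting to know whether it also gives a comparably short proof of Stromquist's theorem~\cite{Stromquist08} that no finite protocol finds a contiguous envy-free division among three individuals.

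\end{document}
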